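\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def \RR {{\mathbb R}}
\def \SS {{\mathbb S}}
\def \EE {{\mathbb E}}
\def \ii {{\rm i}}
\def \eps {\epsilon}
\def \fu {\mathfrak{u}}
\def \WW {\mathcal{W}^1_{\kappa}}

\title[Pencil-beam error estimates]{A short proof of the pencil-beam error estimates for stationary Fokker-Planck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A narrow beam governed by the stationary Fokker-Planck equation in a half-space, with angular diffusion of size $\eps^2$, can be approximated by a Fermi pencil-beam or by ballistic transport. Bal and Palacios proved that the errors are $O(\kappa\eps^2)$ and $O(\kappa\eps)$, respectively, in a 1-Wasserstein distance of resolution $\kappa$, and that the second is of order one when $\kappa\approx\eps^{-1}$. We give a short proof of this theorem by inserting two explicit test functions in the weak formulation. It uses no regularity theory and no estimates on derivatives of Gaussian kernels.
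\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the {\em stationary Fokker-Planck problem}
\begin{equation}\label{FP}
-\eps^2\sigma\Delta_\theta u+\theta\cdot\nabla_x u+\lambda u=0\quad\text{in } Q:=\RR^n_+\times\SS^{n-1},\qquad u=g\quad\text{on }\Gamma_-,
\end{equation}
where $n\geq2$, $0<\eps\leq1$ and $\RR^n_+=\{x=(x',x_n):x_n>0\}$. The incoming boundary $\Gamma_-$ and the outgoing boundary $\Gamma_+$ are the parts of $\{x_n=0\}$ on which $\theta_n>0$ and $\theta_n<0$, respectively. The coefficients depend on $x$ only and satisfy
\begin{equation*}
\sigma\geq\sigma_0>0,\qquad \lambda\geq\lambda_0>0,\qquad \|\sigma\|_{C^1(\bar\RR^n_+)}+\|\lambda\|_{C^2(\bar\RR^n_+)}<\infty .
\end{equation*}
The source is concentrated in angle around $N=(0,\dots,0,1)$. For a fixed $K>0$, we assume that
\begin{equation}\label{source}
g\ \text{ is a probability measure on }\ \{(y,\eta)\in\Gamma_-:|\eta-N|\leq K\eps^2\}.
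\end{equation}
This covers delta sources as well as normalized nonnegative $L^1$ sources. Other total masses follow by scaling.

Equation \eqref{FP} describes particles that undergo many small deflections \cite{Po}. Its pencil-beam approximation goes back to Fermi and to Eyges \cite{E}, and was derived by formal asymptotics in \cite{BL}. The error estimates that we reprove here are due to Bal and Palacios \cite{BP}, who later treated fractional angular diffusion in the whole space \cite{BP2}. For the boundary value problem itself and the delicate question of traces, see \cite{DM,Z,NV}.\\

Two models are to be compared with $u$. We write $\langle\mu,\psi\rangle=\int\psi\,d\mu$, and denote the attenuation along a ray by
\begin{equation*}
A_t(x,\omega):=\exp\Big(-\int_0^t\lambda(x+s\omega)\,ds\Big),\qquad x,\omega\in\bar\RR^n_+ .
\end{equation*}
The {\em ballistic solution} $v$ solves \eqref{FP} without the diffusion term. It is given by
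\begin{equation}\label{ballistic}
\langle v,\psi\rangle=\int_{\Gamma_-}\eta_n\int_0^\infty A_t(y,\eta)\,\psi(y+t\eta,\eta)\,dt\,dg(y,\eta).
\end{equation}

The second model uses the stereographic projection and its inverse,
\begin{equation*}
\mathcal S(\theta)=\frac{\theta'}{1+\theta_n},\qquad \mathcal J(z)=\frac{(2z,1-|z|^2)}{1+|z|^2}.
\end{equation*}
For $(y,\eta)\in\Gamma_-$, let $U_{y,\eta}$ solve the {\em Fermi pencil-beam equation} in $\RR^n_+\times\RR^{n-1}$,
\begin{equation}\label{Fermi}
\begin{gathered}
-\tfrac14\sigma(y+X_n\eta)\Delta_VU+V\cdot\nabla_{X'}U+\partial_{X_n}U+\lambda(y+X_n\eta)U=0,\\
U|_{X_n=0}=\delta(X')\,\delta\big(V-\eps^{-1}\mathcal S(\eta)\big).
\end{gathered}
\end{equation}
The {\em pencil-beam approximation} is the measure $\fu(x,\theta)\,dx\,d\theta$, where
\begin{equation}\label{pencil}
\fu(x,\theta):=(2\eps)^{-2(n-1)}\int_{\Gamma_-}U_{y,\eta}\Big(\frac{x'-y'}{2\eps},x_n,\frac{\mathcal S(\theta)}{\eps}\Big)\,dg(y,\eta).
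\end{equation}

Let $BL_{1,\kappa}$ be the set of functions on $\bar Q$ that are bounded by $1$ and $\kappa$-Lipschitz for the Euclidean distance. As in \cite{BJ,BP}, errors are measured by
\begin{equation*}
\WW(\mu,\nu):=\sup\{\langle\mu-\nu,\psi\rangle:\psi\in BL_{1,\kappa}\}.
\end{equation*}
This quantity increases with $\kappa$, so the range $\kappa\gtrsim1$ reduces to $\kappa\geq1$, which we assume from now on. The positive constants $c,C,\eps_0$, and those implied by $O(\cdot)$, depend only on $n$, $K$, $\sigma_0$, $\lambda_0$, $\|\sigma\|_{C^1}$ and $\|\lambda\|_{C^2}$. We write $C_t$ for such a constant times a fixed power of $1+t$, so that $\int_0^\infty C_te^{-\lambda_0t}dt\leq C$.

\begin{theorem}\label{thm:main}
Let $g$ satisfy \eqref{source} and let $u$ be a solution of \eqref{FP} in the sense of Definition \ref{def:sol}. Then
\begin{equation*}
\WW(u,v)\leq C\min\{\kappa\eps,1\}\qquad\text{and}\qquad \WW(u,\fu)\leq C\kappa\eps^2 .
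\end{equation*}
If $\eps\leq\eps_0$, then also $\WW(u,v)\geq c\min\{\kappa\eps,1\}$. In particular, for $\kappa\approx\eps^{-1}$ and small $\eps$, the distance $\WW(u,v)$ is bounded above and below by positive constants, while $\WW(u,\fu)=O(\eps)$.
\end{theorem}

This contains \cite[Theorem 1.1]{BP}, where $\sigma$ is taken in $C^3$. A lower bound of the form $\min\{\kappa\eps,1\}$ appears in \cite{BP2} for the fractional model.

The proof in \cite{BP} tests the pencil-beam against an exact solution of the backward Fokker-Planck equation. It calls on H\"older and subelliptic regularity for that solution, on weighted $L^1$ bounds for derivatives of Gaussian kernels, and on a second comparison, with the backward Fermi equation, to handle variable coefficients. We exchange the roles and test $u$ against an explicit approximate backward solution. Its residual is $O(\kappa(\eps^2+|\theta-N|^2))$ at every point. All we then need to know about $u$ is its second angular moment, and one more test function bounds it.

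The general tools are classical. Testing against a solution of the limiting dual equation is the principle behind Stein's method for diffusions \cite{Bar} and the perturbed test function method \cite{Ev}. Gaussians with coefficients frozen along a trajectory come from the parametrix method; see \cite{KMM,CdR} for degenerate equations. Lipschitz continuity of backward pencil-beams is already used in \cite{BP}.\\

Section \ref{sec:FP} defines solutions and bounds their angular moment. Section \ref{sec:Fermi} constructs the approximate backward solution, and Section \ref{sec:comparison} proves Theorem \ref{thm:main}. Appendix \ref{app} shows that solutions exist and that the one studied in \cite{BP} is among them.

\section{Fokker-Planck with measure sources}\label{sec:FP}

The backward operator is $P^*:=-\eps^2\sigma\Delta_\theta-\theta\cdot\nabla_x+\lambda$.

\begin{definition}\label{def:sol}
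A solution of \eqref{FP} is a nonnegative Borel measure $u$ on $\bar Q$ such that
\begin{equation}\label{weak}
\langle u,P^*\varphi\rangle=\langle g,\theta_n\varphi\rangle\qquad\text{for all $\varphi\in C_c^\infty(\bar Q)$ vanishing on $\Gamma_+$},
\end{equation}
and
\begin{equation}\label{mass}
\langle u,\lambda\rangle\leq\langle g,\theta_n\rangle .
\end{equation}
\end{definition}

\begin{remark}
Identity \eqref{weak} is the weak formulation of \cite[Definition 3.1]{BP}. Inequality \eqref{mass} says that no more particles are absorbed than are injected, and gives $u(\bar Q)\leq\lambda_0^{-1}$. We state it explicitly because the test functions in \eqref{weak} also vanish on the grazing set $\{x_n=\theta_n=0\}$, and so do not record what might enter there; compare \cite{HJV}. Our estimates hold for every solution, so we will not need uniqueness.
\end{remark}

\begin{prop}\label{prop:exist}
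A solution exists. The measure constructed in \cite[Section 3]{BP} is a solution in the sense of Definition \ref{def:sol}.
\end{prop}

This proposition plays no part in the estimates, and its proof is left to Appendix \ref{app}.

Let $\chi(\theta)$ be the product of $\theta_n$ with a smooth cutoff that takes values in $[0,1]$, equals $1$ near $N$, and is supported in $\{\theta_n>0\}$. Since $1-\theta_n=\frac12|\theta-N|^2$,
\begin{equation}\label{chi}
\tfrac14|\theta-N|^2\leq1-\chi(\theta)\leq C|\theta-N|^2\qquad\text{on }\SS^{n-1}.
\end{equation}
Identity \eqref{weak} remains true for
\begin{equation}\label{testclass}
\varphi(x,\theta)=\chi(\theta)\,W(x,\theta')
\end{equation}
whenever $W$, $\nabla_xW$, $\nabla_pW$ and $\nabla_p^2W$ are bounded and continuous in $(x,p)\in\bar\RR^n_+\times\RR^{n-1}$. To see this, mollify $W$ with a kernel supported in $\{x_n<0\}$, cut it off at large $|x|$, and use dominated convergence for the finite measures $u$ and $g$.

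\begin{lemma}[Angular moment]\label{lem:moment}
Every solution satisfies $\langle u,|\theta-N|^2\rangle\leq C\eps^2$.
\end{lemma}

\begin{proof}
Take $\varphi=\chi$ in \eqref{weak} and subtract the result from \eqref{mass}:
\begin{equation*}
\langle u,\lambda(1-\chi)\rangle\leq\langle g,\theta_n(1-\chi)\rangle-\eps^2\langle u,\sigma\Delta_\theta\chi\rangle .
\end{equation*}
The right-hand side is at most $C\eps^4+C\eps^2$ by \eqref{source}, \eqref{chi} and the bound on $u(\bar Q)$. The lower bound in \eqref{chi} finishes the proof.
\end{proof}

\section{Forward and backward pencil-beams}\label{sec:Fermi}

It is convenient to write the Gaussians of the Fermi model as Wiener integrals. Let $B$ be a standard Brownian motion in $\RR^{n-1}$. For $x,\omega\in\bar\RR^n_+$, set
\begin{equation*}
\Xi_t(x,\omega)=(Y_t,Z_t):=\eps\int_0^t\sqrt{2\sigma(x+s\omega)}\,\big((t-s)\,dB_s,\;dB_s\big).
\end{equation*}
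The integrand is deterministic, so this is a centered Gaussian vector, with
\begin{equation}\label{charfn}
\EE\, e^{\ii(k\cdot Y_t+\zeta\cdot Z_t)}=\exp\Big(-\eps^2\int_0^t\sigma(x+s\omega)\,|\zeta+(t-s)k|^2ds\Big).
\end{equation}
Since $\sqrt{\sigma}$ is bounded and Lipschitz, the It\^o isometry gives
\begin{equation}\label{Xi}
\begin{aligned}
\EE|\Xi_t(x,\omega)|&\leq C_t\eps,\\
\EE|\Xi_t(x,\omega)-\Xi_t(\tilde x,\tilde\omega)|&\leq C_t\eps\,\big(|x-\tilde x|+|\omega-\tilde\omega|\big).
\end{aligned}
\end{equation}
Differentiating the attenuation, we also have
\begin{equation}\label{A}
|\nabla_{x,\omega}^jA_t(x,\omega)|\leq C_te^{-\lambda_0t},\qquad j=0,1,2.
\end{equation}

For $p\in\RR^{n-1}$ write $\bar p=(p,1)$. To a bounded continuous function $F$ on $\bar\RR^n_+\times\RR^{n-1}$ we associate
\begin{equation}\label{defW}
W_F(x,p):=\int_0^\infty A_t(x,\bar p)\;\EE F(x'+tp+Y_t,\,x_n+t,\,p+Z_t)\,dt,
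\end{equation}
where $(Y_t,Z_t)=\Xi_t(x,N)$. Thus $\lambda$ is sampled along the ray of direction $\bar p$, and $\sigma$ along the vertical through $x$. The map $F\mapsto W_F$ is linear and $\|W_F\|_\infty\leq\lambda_0^{-1}\|F\|_\infty$.

\subsection{The forward beam}
In the coordinate $p=2\mathcal S(\theta)$, the surface measure is $d\theta=(1+|p|^2/4)^{1-n}dp$. Given $\psi\in BL_{1,\kappa}$, we therefore put
\begin{equation}\label{Psi}
\Psi(x,p):=(1+|p|^2/4)^{1-n}\,\psi\big(x,\mathcal J(p/2)\big).
\end{equation}
This function is bounded by $1$ and $C\kappa$-Lipschitz.

\begin{lemma}\label{lem:forward}
For $\psi\in BL_{1,\kappa}$,
\begin{equation*}
\langle\fu,\psi\rangle=\int_{\Gamma_-}W_\Psi(y,0)\,dg(y,\eta)+O(\kappa\eps^2).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $(y,\eta)$ and let $q=2\mathcal S(\eta)$. Let $m_t$ be the image of the measure $U_{y,\eta}(X',t,V)\,dX'dV$ under multiplication by $2\eps$. By \eqref{Fermi}, its characteristic function $\hat m_t(k,\zeta)$ satisfies
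\begin{equation*}
(\partial_t-k\cdot\nabla_\zeta)\hat m_t=-\big(\eps^2\sigma(y+t\eta)|\zeta|^2+\lambda(y+t\eta)\big)\hat m_t,\qquad \hat m_0=e^{\ii q\cdot\zeta}.
\end{equation*}
Integrate along the lines on which $\zeta+tk$ is constant and compare with \eqref{charfn}. This shows that $m_t$ is $A_t(y,\eta)$ times the law of $(tq,q)+\Xi_t(y,\eta)$, which is the Fermi-Eyges formula \cite{E}. Hence \eqref{pencil} becomes
\begin{equation*}
\langle\fu,\psi\rangle=\int_{\Gamma_-}\int_0^\infty A_t(y,\eta)\;\EE\Psi(y'+tq+Y_t,\,t,\,q+Z_t)\,dt\,dg,
\end{equation*}
with $(Y_t,Z_t)=\Xi_t(y,\eta)$. By \eqref{source}, $|\eta-N|+|q|\leq C\eps^2$. By \eqref{Xi} and \eqref{A}, replacing $(\eta,q)$ with $(N,0)$ changes the integrand by at most $C_te^{-\lambda_0t}\kappa\eps^2$. After this replacement the inner integral is $W_\Psi(y,0)$.
\end{proof}

\subsection{The backward beam}
We now show that $W_F$ almost solves the flat backward equation, with the true coefficients $\sigma(x)$ and $\lambda(x)$. Let
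\begin{equation*}
T:=\bar p\cdot\nabla_x,\qquad L:=-\eps^2\sigma(x)\Delta_p-T+\lambda(x).
\end{equation*}

\begin{lemma}\label{lem:backward}
Let $F$ be smooth with bounded derivatives, and suppose that $|F|\leq1$, $|\nabla F|\leq M$ and $|\nabla^2F|\leq M\eps^{-2}$ for some $M\geq1$. Then $W=W_F$ has the regularity required in \eqref{testclass}, and
\begin{gather}
|W|\leq C,\qquad|\nabla_{x,p}W|\leq CM,\qquad|\nabla_p^2W|\leq CM\eps^{-2},\label{Wbounds}\\
|LW-F|\leq CM(\eps^2+|p|^2).\label{Wres}
\end{gather}
\end{lemma}

\begin{proof}
To keep track of where $\sigma$ is sampled, introduce a parameter $\xi\in\RR^{n-1}$ and let
\begin{equation*}
H_t(x,p;\xi):=\EE F(x'+tp+Y_t,\,x_n+t,\,p+Z_t),\qquad (Y_t,Z_t)=\Xi_t\big((\xi,x_n),N\big).
\end{equation*}
Then $W=\int_0^\infty A_th_t\,dt$, where $A_t=A_t(x,\bar p)$ and $h_t(x,p)=H_t(x,p;x')$.

For $t>0$ the Gaussian is nondegenerate and its covariance is $C^1$ in $(t,\xi,x_n)$. So $H$ and its $p$-derivatives are $C^1$ in all variables. The hypotheses on $F$ and the Lipschitz bound in \eqref{Xi} give
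\begin{equation}\label{Hbounds}
|H|\leq1,\quad|\nabla_{x,p}H|\leq C_tM,\quad|\nabla_p^2H|\leq C_tM\eps^{-2},\quad|\nabla_\xi H|\leq C_tM\eps .
\end{equation}
With \eqref{A}, these bounds justify differentiating under the integral and yield \eqref{Wbounds}.

For fixed $\xi$, the function $H$ satisfies Kolmogorov's backward equation
\begin{equation}\label{Kolm}
\partial_tH=TH+\eps^2\sigma(\xi,x_n)\Delta_pH .
\end{equation}
Here is a direct check. Put $r=x_n+t$. By \eqref{charfn}, $H$ is obtained by applying the Fourier multiplier
\begin{equation*}
\exp\Big(-\eps^2\int_{x_n}^r\sigma(\xi,s)\,|\zeta+(r-s)k|^2ds\Big)
\end{equation*}
to $F(\cdot,r,\cdot)$ and evaluating at $(x'+tp,p)$. The vector field $T-\partial_t$ annihilates $r$, $x'+tp$ and $p$. It thus acts only on the lower limit $x_n$, and produces the factor $\eps^2\sigma(\xi,x_n)|\zeta+tk|^2$. The operator $\Delta_p$ produces the factor $-|\zeta+tk|^2$. This proves \eqref{Kolm}.

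Setting $\xi=x'$ in \eqref{Kolm} and using the chain rule, and then differentiating $A_t$, we find
\begin{equation*}
(T+\eps^2\sigma\Delta_p)h_t=\partial_th_t+p\cdot\nabla_\xi H,\qquad (T-\lambda)A_t=\partial_tA_t .
\end{equation*}
The product rule now gives
\begin{equation*}
L(A_th_t)=-\partial_t(A_th_t)-A_t\,p\cdot\nabla_\xi H-\eps^2\sigma\big(2\nabla_pA_t\cdot\nabla_ph_t+h_t\Delta_pA_t\big).
\end{equation*}
Integrate over $t>0$. The first term on the right contributes $A_0h_0=F$. By \eqref{A} and \eqref{Hbounds}, the others contribute at most $CM(\eps|p|+\eps^2)$. This implies \eqref{Wres}.
\end{proof}

\section{Comparison in the 1-Wasserstein distance}\label{sec:comparison}

\subsection{Error of the pencil-beam model}
The formula of Lemma \ref{lem:forward} also holds with $u$ in place of $\fu$.

\begin{theorem}\label{thm:pencil}
For $\psi\in BL_{1,\kappa}$ and $\Psi$ as in \eqref{Psi},
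\begin{equation}\label{expansion}
\langle u,\psi\rangle=\int_{\Gamma_-}W_\Psi(y,0)\,dg(y,\eta)+O(\kappa\eps^2).
\end{equation}
Consequently, $\WW(u,\fu)\leq C\kappa\eps^2$.
\end{theorem}

\begin{proof}
Extend $\Psi$ evenly in $x_n$ and let $F$ be its mollification at scale $\eps^2$. Then $|F-\Psi|\leq C\kappa\eps^2$, and Lemma \ref{lem:backward} applies with $M=C\kappa$. We take
\begin{equation*}
\varphi(x,\theta):=\chi(\theta)\,w(x,\theta),\qquad w(x,\theta):=W(x,\theta'),\qquad W=W_F .
\end{equation*}
Write $\rho:=\eps^2+|\theta-N|^2$. We claim that
\begin{equation}\label{claim}
|P^*\varphi-\psi|\leq C\kappa\rho\qquad\text{on }\bar Q .
\end{equation}

Put $p=\theta'$, so that $|p|^2\leq\rho$ and $1-\theta_n\leq\rho$. On functions of $(x,\theta')$,
\begin{equation*}
\Delta_\theta=\Delta_p-\sum_{i,j}p_ip_j\partial_{p_i}\partial_{p_j}-(n-1)\,p\cdot\nabla_p,\qquad\theta\cdot\nabla_x=T-(1-\theta_n)\partial_{x_n}.
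\end{equation*}
Therefore, by \eqref{Wbounds} and \eqref{Wres},
\begin{equation*}
\begin{aligned}
P^*w&=LW+(1-\theta_n)\partial_{x_n}W+\eps^2\sigma\Big(\sum_{i,j}p_ip_j\partial_{p_i}\partial_{p_j}W+(n-1)\,p\cdot\nabla_pW\Big)\\
&=F(x,\theta')+O(\kappa\rho).
\end{aligned}
\end{equation*}
Note that the second derivatives of $W$, of size $\kappa\eps^{-2}$, appear in the error only with the factor $\eps^2|p|^2$. This is why mollification is all the smoothing we need.

Both $\theta$ and $\mathcal J(\theta'/2)$ equal $(\theta',1)+O(\rho)$, and the weight in \eqref{Psi} is $1+O(\rho)$ at $p=\theta'$. Hence $F(x,\theta')=\psi(x,\theta)+O(\kappa\rho)$. Finally, by \eqref{chi} and \eqref{Wbounds},
\begin{equation*}
P^*\varphi=\chi P^*w-\eps^2\sigma\big(2\nabla_\theta\chi\cdot\nabla_\theta w+w\Delta_\theta\chi\big)=\chi\psi+O(\kappa\rho)=\psi+O(\kappa\rho),
\end{equation*}
which is \eqref{claim}.

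By Lemma \ref{lem:moment}, $\langle u,\rho\rangle\leq C\eps^2$. Integrating \eqref{claim} against $u$ and using \eqref{weak}, we get
\begin{equation*}
\langle u,\psi\rangle=\int_{\Gamma_-}\eta_n\,\chi(\eta)\,W_F(y,\eta')\,dg(y,\eta)+O(\kappa\eps^2).
\end{equation*}
By \eqref{source} and \eqref{Wbounds}, the integrand is $W_F(y,0)+O(\kappa\eps^2)$. Since $|W_F-W_\Psi|\leq C\kappa\eps^2$, this proves \eqref{expansion}. The bound on $\WW(u,\fu)$ follows from Lemma \ref{lem:forward}.
\end{proof}

\subsection{Error of ballistic transport}
By \eqref{source} and \eqref{A}, replacing $\eta$ with $N$ in the integrand of \eqref{ballistic} costs $O(\kappa\eps^2)$. Moreover, $\psi(y+tN,N)=\Psi(y',t,0)$. Subtracting from \eqref{expansion}, we obtain for $\psi\in BL_{1,\kappa}$
\begin{equation}\label{u-v}
\begin{aligned}
\langle u-v,\psi\rangle={}&\int_{\Gamma_-}\int_0^\infty A_t(y,N)\;\EE\big[\Psi(y'+Y_t,t,Z_t)-\Psi(y',t,0)\big]\,dt\,dg\\
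&+O(\kappa\eps^2),
\end{aligned}
\end{equation}
where $(Y_t,Z_t)=\Xi_t(y,N)$. Both ballistic estimates can be read from this formula.

\begin{lemma}\label{lem:upper}
We have $\WW(u,v)\leq C\min\{\kappa\eps,1\}$.
\end{lemma}

\begin{proof}
By \eqref{Xi}, the expectation in \eqref{u-v} is at most $C_t\kappa\eps$ in absolute value, so $\WW(u,v)\leq C\kappa\eps$. Also $\WW(u,v)\leq u(\bar Q)+v(\bar Q)\leq2\lambda_0^{-1}$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\eps\leq\eps_0$, then $\WW(u,v)\geq c\min\{\kappa\eps,1\}$.
\end{lemma}

\begin{proof}
By monotonicity in $\kappa$, we may assume that $\kappa\eps\leq1$. Choose $\psi=\min\{1,\kappa|\theta-N|\}$, so that $\Psi\geq0$ and $\Psi(x,0)=0$. Since $|\mathcal J(p/2)-N|=|p|(1+|p|^2/4)^{-1/2}$, we have
\begin{equation*}
\Psi(x,p)\geq2^{-n}\kappa\eps\qquad\text{when }\eps\leq|p|\leq2\eps .
\end{equation*}
For $1\leq t\leq2$, the coordinates of $Z_t/\eps$ are independent centered Gaussians with variance between $2\sigma_0$ and $4\|\sigma\|_\infty$. Thus $\eps\leq|Z_t|\leq2\eps$ with probability at least $c$. For these $t$ we also have $A_t\geq e^{-2\|\lambda\|_\infty}$. The integrand in \eqref{u-v} is nonnegative, and keeping only $1\leq t\leq2$ gives
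\begin{equation*}
\langle u-v,\psi\rangle\geq c\kappa\eps-C\kappa\eps^2 .
\end{equation*}
It remains to take $\eps_0=c/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:pencil} with Lemmas \ref{lem:upper} and \ref{lem:lower}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:exist}}\label{app}

We use vanishing viscosity, a standard device for such problems \cite{Ba,Z}. For $\delta>0$ and $w,\varphi\in H^1(Q)$, let
\begin{equation*}
\begin{aligned}
a_\delta(w,\varphi):={}&\int_Q\big(\delta\nabla_xw\cdot\nabla_x\varphi+\eps^2\sigma\nabla_\theta w\cdot\nabla_\theta\varphi-w\,\theta\cdot\nabla_x\varphi+\lambda w\varphi\big)\\
&+\int_{\Gamma_+}|\theta_n|\,w\varphi .
\end{aligned}
\end{equation*}
This form is bounded. It is also coercive, because integration by parts gives
\begin{equation}\label{coercive}
a_\delta(w,w)=\int_Q\big(\delta|\nabla_xw|^2+\eps^2\sigma|\nabla_\theta w|^2+\lambda w^2\big)+\frac12\int_{\{x_n=0\}}|\theta_n|\,w^2 .
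\end{equation}

\noindent{\em 1) Maximum principle.} Let $\psi\in C_c(\bar Q)$ with $0\leq\psi\leq\lambda$. By the Lax-Milgram theorem, there is $\varphi_\delta\in H^1(Q)$ such that $a_\delta(w,\varphi_\delta)=\int w\psi$ for all $w\in H^1(Q)$. The choice $w=\min\{\varphi_\delta,0\}$ gives $a_\delta(w,w)\leq0$. The choice $w=\max\{\varphi_\delta-1,0\}$, which is integrable, gives $a_\delta(w,w)+\int\lambda w\leq\int\psi w$. In both cases $w=0$, so
\begin{equation}\label{maxp}
0\leq\varphi_\delta\leq1 .
\end{equation}

\noindent{\em 2) Existence.} Choose nonnegative $g_j\in C_c(\Gamma_-)$ that converge to $g$ against bounded continuous functions, and then $\delta_j>0$ with $\delta_j\|g_j\|_{L^2}^2\to0$. Let $u_j\in H^1(Q)$ solve
\begin{equation*}
a_{\delta_j}(u_j,\varphi)=\int_{\Gamma_-}\theta_n\,g_j\,\varphi\qquad\text{for all }\varphi\in H^1(Q).
\end{equation*}
For $\psi$ as in step 1, we have $\int u_j\psi=\int_{\Gamma_-}\theta_ng_j\varphi_{\delta_j}$. By \eqref{maxp}, it follows that $u_j\geq0$ and, letting $\psi\uparrow\lambda$, that $\int\lambda u_j\leq\int_{\Gamma_-}\theta_ng_j$. A subsequence therefore converges against $C_c(\bar Q)$ to a nonnegative measure $u$ satisfying \eqref{mass}.

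By \eqref{coercive}, $\delta_j\|\nabla_xu_j\|_{L^2}^2\leq\frac12\|g_j\|_{L^2}^2$, so $\delta_j\nabla_xu_j\to0$ in $L^2$. For $\varphi$ as in \eqref{weak},
\begin{equation*}
\int_Qu_jP^*\varphi+\delta_j\int_Q\nabla_xu_j\cdot\nabla_x\varphi=\int_{\Gamma_-}\theta_n\,g_j\,\varphi,
\end{equation*}
and passing to the limit gives \eqref{weak}.

\smallskip
\noindent{\em 3) The solution of \cite{BP}.} That solution of \eqref{weak} is defined by $\langle u,\psi\rangle=\langle g,\theta_n\varphi\rangle$ for $\psi\in C_c(\bar Q)$. Here $\varphi$ denotes the weak solution in $L^2(\RR^n_+;H^1(\SS^{n-1}))$ of $P^*\varphi=\psi$, $\varphi|_{\Gamma_+}=0$, taken in its version continuous on $Q\cup\Gamma_-$. To obtain $u\geq0$ and \eqref{mass}, it suffices to check that $0\leq\varphi\leq1$ when $0\leq\psi\leq\lambda$.

By \eqref{coercive}, the functions $\varphi_\delta$, $\nabla_\theta\varphi_\delta$ and $\sqrt\delta\,\nabla_x\varphi_\delta$ are bounded in $L^2$ as $\delta\to0$. Let $w\in C_c^\infty(\bar Q)$ vanish on $\Gamma_-$. Integrating the transport term of $a_\delta(w,\varphi_\delta)$ by parts cancels the integral over $\Gamma_+$. Hence any weak limit $\varphi_0$ of $\varphi_\delta$ satisfies
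\begin{equation*}
\int_Q\big(\eps^2\sigma\nabla_\theta w\cdot\nabla_\theta\varphi_0+\varphi_0\,\theta\cdot\nabla_xw+\lambda w\varphi_0\big)=\int_Qw\psi .
\end{equation*}
This is the weak formulation by which $\varphi$ is defined in \cite{BP}. Thus $\varphi=\varphi_0$, and $0\leq\varphi\leq1$ by \eqref{maxp}.\qed

\end{document}
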